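\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\vare}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\title[Lagrangian solutions with singular vorticity]{Lagrangian solutions to the semigeostrophic equations with singular potential vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{FLN}, Faria, Lopes Filho and Nussenzveig Lopes asked whether the Cullen--Feldman theory of Lagrangian solutions to the semigeostrophic system can be carried from integrable potential vorticities to continuous measures, and to vortex sheets in particular. Here we find the largest rearrangement invariant class for which it can. In a convex domain, all area preserving rearrangements of a measure admit Lagrangian solutions if and only if the measure is absolutely continuous along horizontal planes. This class contains singular measures in three dimensions and reduces to $L^1$ in two. Existence can fail on every time interval for a $C^\infty$ pressure with nonatomic potential vorticity. For potential vortex sheets in a periodic channel, we prove that every weak solution without fronts is real analytic, and that a sheet is carried by a flow of homeomorphisms if and only if it is analytic. The proofs use convex analysis, Alberti's rank one theorem, Baire category and elliptic regularity in space-time.
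\end{abstract}

\maketitle

\section{Semigeostrophic equations with measures as potential vorticities}

The semigeostrophic system describes rapidly rotating stratified flows, and it is the classical model for the formation of atmospheric fronts, see \cite{HB,Hos,CP}. Its natural initial data are the convex pressures. The potential vorticity of such a pressure is a measure, which need not have a density.

In dual variables, weak solutions were obtained in \cite{BB} for $L^p$ data, in \cite{LN} for $L^1$ data, and in \cite{Loe,AG} for arbitrary measures. Much less is known in physical space. Cullen and Feldman \cite{CF} introduced Lagrangian solutions and constructed them for potential vorticities in $L^p$, $p>1$. Faria, Lopes Filho and Nussenzveig Lopes \cite{FLN} reached $p=1$. They observed that a Dirac mass corresponds to an eddy of infinite speed, and they asked whether the theory extends to continuous measures, suggesting that potential vortex sheets might be associated with meaningful flows. Feldman and Tudorascu \cite{FT1} showed that point masses are incompatible with Eulerian solutions of mild regularity, and treated discrete measures with a generalized notion of solution. In \cite{FT2} they covered general data by means of relaxed solutions, in which the flow map is replaced by a measure; see also \cite{Che}. Eulerian solutions were found in \cite{ACDF1,ACDF2} under lower and upper bounds on the density. To our knowledge, the existence of a true flow for general continuous measures has remained undecided.

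This article addresses the question raised in \cite{FLN}. Our main result, Theorem \ref{main}, identifies the largest class of measures which is invariant under area preserving rearrangements and for which Lagrangian solutions exist. It consists of the measures which are absolutely continuous in the horizontal variables, with arbitrary behavior in the vertical one. Theorem \ref{smooth} gives a smooth pressure, with continuous potential vorticity, for which there is no Lagrangian solution at all. In Section 5 we study vortex sheets in a planar channel. We prove that a sheet is either real analytic or produces fronts at once, and that the analytic sheets are exactly those carried by a flow of homeomorphisms.

Let $d=2$ or $d=3$, and let $\Omega\subset B(0,S)\subset\real^d$ be open and connected. We write $X=(X_h,X_3)$ with $X_h\in\real^2$, and $JX=(-X_2,X_1,0)$. When $d=2$ the third component is omitted; there is then a single horizontal plane, and a ``vertical line'' is a point. In physical variables the system reads
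\begin{equation}\label{phys}
(\partial_t+u\cdot\nabla)\nabla P=J(\nabla P-x),\qquad \operatorname{div}u=0,
\end{equation}
with $u$ tangent to $\partial\Omega$ and $P_t=P(\cdot,t)$ convex. The potential vorticity is $\alpha_t=\nabla P_t\sharp\chi_\Omega$, where $\chi_\Omega$ is Lebesgue measure in $\Omega$.

Let $\mathcal M$ be the set of nonnegative, compactly supported measures on $\real^d$ with mass $|\Omega|$. By Brenier's theorem \cite{Bre}, each $\alpha\in\mathcal M$ equals $\nabla P\sharp\chi_\Omega$ for a Lipschitz convex function $P$, which is unique in $\Omega$ once we require $\int_\Omega P=0$. We call $P$ the pressure of $\alpha$. Uniqueness and compactness of convex functions give the following stability property.
\begin{enumerate}
\item[(S)] If $\alpha^n\rightharpoonup\alpha$, with supports in a fixed ball, then the pressures converge uniformly in $\Omega$ and in $W^{1,r}(\Omega)$ for all $r<\infty$.
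\end{enumerate}
We set $P^*(X)=\sup_{x\in\Omega}\{x\cdot X-P(x)\}$, so that $x\in\partial P^*(\nabla P(x))$ at each point $x\in\Omega$ where $P$ is differentiable.

A \emph{weak solution} in $[0,T]$ is a weakly continuous curve $\alpha_t\in\mathcal M$, with supports in a fixed ball, whose pressures satisfy
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi\,d\alpha_t=\int_\Omega\nabla\varphi(\nabla P_t)\cdot J(\nabla P_t-x)\,dx,\qquad \varphi\in C^1_c(\real^d),
\end{equation}
in the sense of distributions in time. A \emph{trajectory} of this solution is a Lipschitz curve such that
\begin{equation}\label{incl}
\dot X(t)\in J\big(X(t)-\partial P_t^*(X(t))\big)\quad\text{for a.e. }t\in[0,T].
\end{equation}

\begin{teo}\cite{Loe,AG,AGS}\label{known}
For each $\alpha_0\in\mathcal M$ and $T>0$ there is a weak solution in $[0,T]$ with initial datum $\alpha_0$. For every weak solution there is a measure $\eta$ on the set of its trajectories whose marginal at each time $t$ is $\alpha_t$.
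\end{teo}

The second assertion is the superposition principle \cite[Theorem 8.2.1]{AGS}. Indeed, \eqref{weak} is the continuity equation with velocity $J(X-\bar x_t(X))$, where $\bar x_t(X)\in\partial P_t^*(X)$ is the conditional mean of $x$ given $\nabla P_t(x)=X$.

\begin{defi}[Lagrangian solutions \cite{CF}]\label{deflag}
Let $P_t$, $0\le t<T$, be uniformly Lipschitz convex functions, and let $F:\Omega\times[0,T)\to\Omega$ be Borel. Assume that $P\in C([0,T),W^{1,r}(\Omega))$ and $F\in C([0,T),L^r(\Omega))$ for $r<\infty$. The pair $(P,F)$ is a Lagrangian solution if
\begin{enumerate}
\item[(i)] $F_0=\id$ and $F_t\sharp\chi_\Omega=\chi_\Omega$ for all $t$;
\item[(ii)] there is a Borel map $F^*$ such that each $F_t^*$ preserves $\chi_\Omega$ and is inverse to $F_t$ almost everywhere;
\item[(iii)] the function $Z_t=\nabla P_t\circ F_t$ satisfies
\begin{equation}\label{ode}
Z_t=\nabla P_0+\int_0^tJ(Z_s-F_s)\,ds\quad\text{a.e. in }\Omega,\text{ for all }t.
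\end{equation}
\end{enumerate}
\end{defi}

As $Z$ is continuous in time with values in $L^r$, condition \eqref{ode} is equivalent to the distributional formulation in \cite{CF,FLN}. The exponent $r$ is immaterial, because all the maps are bounded. By the chain rule, the potential vorticity of a Lagrangian solution is a weak solution.

The velocity in \eqref{incl} is horizontal and divergence free. This singles out the following notions.

\begin{defi}
A rearrangement is a homeomorphism $\Psi$ of $\real^d$ which maps each horizontal plane to itself and preserves area in it. We also call $\Psi\sharp\alpha$ a rearrangement of $\alpha$. A measure $\alpha$ is horizontally absolutely continuous if $\alpha(N)=0$ for every Borel set $N$ all of whose horizontal sections have zero area.
\end{defi}

For $d=2$ the last condition says that $\alpha\in L^1$. For $d=3$ it says that $\alpha\ll\mathcal L^2\otimes\mu$, where $\mu$ is the $X_3$-marginal of $\alpha$, and $\mu$ may be any measure. Atoms of $\mu$ correspond to horizontal vortex sheets, that is, to layers of fluid with neutral stratification.

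\section{Planar flows with convex stream function}

Ambrosio's theory selects one trajectory through almost every point. Singular measures could in principle travel along other trajectories, so we need to control all of them.

Let $\psi$ be continuous in $[0,T]\times\real^2$ and convex in $X$, with $|\nabla\psi_t(X)|\le C(1+|X|)$. In this section, a trajectory is a Lipschitz solution in $[0,T]$ of $\dot X\in J(X-\partial\psi_t(X))$. The field $J(X-\nabla\psi_t)$ is divergence free and belongs to $L^\infty([0,T],BV_{loc})$. By \cite{Amb,AC}, there is a Borel map $\Phi$ such that $\Phi_0=\id$, each $\Phi_t$ preserves Lebesgue measure, and $t\mapsto\Phi_t(X_0)$ is a trajectory for a.e.\ $X_0$.

We call a trajectory $Y$ \emph{isolated} if any trajectory which agrees with $Y$ at one time agrees with it at all times.

\begin{teo}\label{isolated}
For almost every $X_0$, the trajectory $t\mapsto\Phi_t(X_0)$ is isolated.
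\end{teo}

This property fails for general divergence free Sobolev fields, see \cite{BCD}. The proof combines two known ideas. One is to use an estimate centered on only one of the two curves, as in \cite{CC,BCD}. The other is to measure distances anisotropically near the singular part of the derivative, as in \cite{Bou,Amb}.

\begin{proof}
Every convex function $\phi$ in the plane satisfies
\begin{equation}\label{osc}
\operatorname{diam}\partial\phi\big(\overline B(Y,r)\big)\le C_0\,r^{-1}\,\Delta\phi\big(B(Y,3r)\big),
\end{equation}
with $C_0$ an absolute constant. To see this, bound the Lipschitz constant of $\phi-\ell$, with $\ell$ affine, by $C/r$ times the mean of $|\phi-\ell|$ in the larger ball \cite[Section 6.3]{EG}. Then apply Poincar\'e's inequality twice and use $|D^2\phi|\le\Delta\phi$.

Fix a ball $D$, and a ball $B$ containing the unit neighborhood of all trajectories which start in $D$. Restrict all measures to $[0,T]\times B$ and write
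\[
D^2\psi_t\,dt=M\,\Delta\psi_t\,dt,\qquad \Delta\psi_t=\rho(t,\cdot)\mathcal L^2+\lambda_t,
\]
where $M\ge0$, $\tr M=1$ and $\lambda_t$ is singular. For $A\in SL_2(\real)$ put $w(A,M)=\tr(A^{-T}MA^{-1})$. Since $AJ=JA^{-T}$, inequality \eqref{osc} applied to $\psi_t\circ A^{-1}$ gives, for small $r$ and for $Y$ on one of these trajectories,
\begin{equation}\label{aniso}
|AJ(p-q)|\le \frac{C_0}{r}\int_{\{|A(z-Y)|<3r\}}w(A,M(t,z))\,d\Delta\psi_t(z)
\end{equation}
whenever $p\in\partial\psi_t(X)$, $q\in\partial\psi_t(Y)$ and $|A(X-Y)|\le r$.

By Alberti's theorem \cite{Alb}, $M$ has rank one a.e.\ for $\lambda_t\,dt$. At such points, $w(\exp(\Lambda(2M-I)),M)=e^{-2\Lambda}$. Let $\vare>0$. We take $\Lambda$ large and approximate $2M-I$ by continuous, symmetric, trace free matrices of norm at most one. This yields a continuous $A:[0,T]\times\overline B\to SL_2(\real)$ such that $w=w(A,M)$ satisfies $\iint w\,d\lambda_t\,dt<\vare$. With $K=6\sup|A^{-1}|$, define
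\begin{align*}
f_r(t,Y)&=r^{-2}\int_{\{|A(t,z)(z-Y)|<6r\}}w(t,z)\,d\lambda_t(z),\\
g_r(t,Y)&=r^{-2}(\sup w)\int_{B(Y,Kr)}\rho(t,z)\,dz.
\end{align*}
Because $\det A=1$ and $\Phi_t$ preserves measure,
\begin{equation}\label{fr}
\int_D\int_0^Tf_r(t,\Phi_t(X_0))\,dt\,dX_0\le36\pi\vare .
\end{equation}
The functions $g_r$ converge in $L^1$ as $r\to0$. Hence there is a sequence $r_j\to0$ such that, for a.e.\ $X_0\in D$, the functions $t\mapsto g_{r_j}(t,\Phi_t(X_0))$ converge in $L^1(0,T)$.

Take such an $X_0$, and suppose that $Y(t)=\Phi_t(X_0)$ is not isolated. Then there are a trajectory $X$ and a time $t_*$ such that $v=X-Y$ vanishes at $t_*$, but not on an adjacent open interval. We assume this interval lies to the right of $t_*$; the other case is the same. Let $A_*=A(t_*,Y(t_*))$. Near $(t_*,Y(t_*))$ the norms $|A\xi|$ and $|A_*\xi|$ agree within a factor $2$. The same holds for the inverse transposes, and so $w(A_*,M)\le4w$ there.

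Fix a small $\delta>0$. For small $r$, the quantity $|A_*v|$ first reaches $r$ at some time in $(t_*,t_*+\delta)$. We integrate the equation for $A_*v$ up to that time, use \eqref{aniso} and divide by $r$:
\[
1\le|A_*JA_*^{-1}|\,\delta+4C_0\int_{t_*}^{t_*+\delta}(f_r+g_r)(t,Y(t))\,dt .
\]
Letting $r=r_j\to0$ and then $\delta\to0$, we obtain
\[
\liminf_j\int_0^Tf_{r_j}(t,Y(t))\,dt\ge\frac1{4C_0}.
\]
By Fatou's lemma and \eqref{fr}, the set of these $X_0\in D$ has outer measure at most $144\pi C_0\vare$. Since $\vare$ is arbitrary, it is a null set.
\end{proof}

\begin{coro}\label{flow}
Let $\alpha_t$ be a weak solution in $[0,T]$. There is a Borel set $G\subset\real^d$, whose complement has horizontal sections of zero area, such that each $X_0\in G$ is the starting point of an isolated trajectory $\Phi_t(X_0)$ of \eqref{incl}. The maps $\Phi_t:G\to\real^d$ are Borel and injective, and preserve each horizontal plane and the area in it. Moreover:
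\begin{enumerate}
\item[(i)] if $\alpha_0$ is horizontally absolutely continuous, then so is $\alpha_t$, and $\alpha_t=\Phi_t\sharp\alpha_0$;
\item[(ii)] an isolated trajectory belongs to $\supp\alpha_t$ either for all $t$ or for no $t$. In particular, $|\supp\alpha_t|=|\supp\alpha_0|$.
\end{enumerate}
\end{coro}

\begin{proof}
In the plane $X_3=z$, the inclusion \eqref{incl} is the one above with $\psi_t=P^*_t(\cdot,z)$. Its right hand side is upper semicontinuous, with compact convex values. Hence the trajectories which start in a compact set form a compact subset of $C([0,T],\real^d)$. In particular every point starts a trajectory, as this is true for a dense set of points.

For each $k$, the pairs of trajectories with $\min|X-Y|=0$ and $\max|X-Y|\ge1/k$ form a closed set. Thus the starting points of the trajectories which are not isolated form a $\sigma$-compact set. Let $G$ be its complement. By compactness, $\Phi$ is continuous in $G\times[0,T]$. The remaining properties of $G$ and $\Phi$ follow from Theorem \ref{isolated} in each plane.

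Let $\eta$ be as in Theorem \ref{known}. In case (i), $\alpha_0$ is concentrated on $G$, so $\eta$ is concentrated on the curves $t\mapsto\Phi_t(X_0)$, and the assertion follows. For (ii), note that the values at time $t$ of the trajectories in $\supp\eta$ are exactly the points of $\supp\alpha_t$. An isolated trajectory which meets $\supp\alpha_t$ at some time must therefore belong to $\supp\eta$.
\end{proof}

\section{Existence of Lagrangian solutions in physical space}

We can now state our main result.

\begin{teo}\label{main}
Let $\Omega$ be convex and let $\alpha\in\mathcal M$. The following are equivalent.
\begin{enumerate}
\item[(a)] The measure $\alpha$ is horizontally absolutely continuous.
\item[(b)] For every $T>0$, each rearrangement of $\alpha$ is the initial potential vorticity of a Lagrangian solution in $[0,T)$.
\item[(c)] Each rearrangement of $\alpha$ is the initial potential vorticity of a Lagrangian solution in some time interval.
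\end{enumerate}
\end{teo}

Clearly (b) implies (c). We show in Section 4 that (c) implies (a). Since rearrangements preserve horizontal absolute continuity, the implication from (a) to (b) follows from Theorem \ref{known} and the next proposition, in which $\Omega$ need not be convex.

\begin{prop}\label{exist}
Let $\alpha_t$ be any weak solution whose initial datum is horizontally absolutely continuous, and let $P_t$ be the pressure of $\alpha_t$. Then there is a map $F$ such that $(P,F)$ is a Lagrangian solution.
\end{prop}

The formula $F_t=\nabla P_t^*\circ\Phi_t\circ\nabla P_0$ of \cite{CF} is not available here, because $\nabla P_t$ may collapse vertical segments. We add a label which records the position along these segments. The following elementary fact is used here and in the next section.

\begin{lema}\label{lusin}
Let $f_n\to f$ in measure in $\Omega$, and suppose that $f_n\sharp\chi_\Omega=f\sharp\chi_\Omega$ for all $n$. Then $\gamma\circ f_n\to\gamma\circ f$ in measure for every Borel function $\gamma$.
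\end{lema}

\begin{proof}
By Lusin's theorem, $\gamma$ agrees with a uniformly continuous function outside a set which is arbitrarily small for the common image measure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
We treat $d=3$. For $d=2$ the label $q_t$ below is simply dropped. By Corollary \ref{flow}, $\alpha_t=\Phi_t\sharp\alpha_0\ll\mathcal L^2\otimes\mu$, where the vertical marginal $\mu$ does not depend on $t$. Let $\mathcal A$ be the set of atoms of $\mu$, and fix $t$.

In each horizontal plane the convex function $P_t^*$ is differentiable almost everywhere. Therefore
\begin{equation}\label{hor}
x_h=\nabla_hP_t^*(\nabla P_t(x))\quad\text{for a.e. }x\in\Omega .
\end{equation}
On each vertical line, $\partial_3P^*_t$ exists outside a countable set. By Fubini's theorem it exists $\alpha_t$-a.e.\ in $\{X_3\notin\mathcal A\}$. Thus $\nabla P_t(x)$ also determines $x_3$, for a.e.\ $x$ such that $\partial_3P_t(x)\notin\mathcal A$.

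For $z\in\mathcal A$, let $L_t^z=\{x\in\Omega:\partial_3P_t(x)=z\}$ and put
\[
q_t(x)=\frac{|\{s<x_3:(x_h,s)\in L^z_t\}|}{|\{s:(x_h,s)\in L^z_t\}|},\qquad x\in L_t^z .
\]
Set $q_t=0$ outside these layers, and let $H_t=(\nabla P_t,q_t)$. Suppose two points of differentiability in $L_t^z$ lie on the same vertical line. Then the supporting plane at one of them touches the graph of $P_t$ at the other, so the two gradients coincide. Hence $\nabla P_t$ depends only on $x_h$ in $L_t^z$. On almost every vertical section of $L^z_t$, the function $q_t$ is essentially injective and uniformly distributed in $[0,1]$.

Together with \eqref{hor}, this shows that $H_t$ is injective outside a null set and that
\[
H_t\sharp\chi_\Omega=\alpha_t(dX)\,\kappa_{X_3}(dq).
\]
Here $\kappa_z$ is Lebesgue measure in $[0,1]$ if $z\in\mathcal A$, and $\kappa_z=\delta_0$ otherwise. The injective map $\Phi_t\times\id$ takes $H_0\sharp\chi_\Omega$ to $H_t\sharp\chi_\Omega$, because $\Phi_t$ preserves $X_3$. Since injective Borel maps have Borel inverses,
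\[
F_t=H_t^{-1}\circ(\Phi_t\times\id)\circ H_0
\]
is a measure preserving, a.e.\ invertible map of $\Omega$, with $F_0=\id$. We have $Z_t=\nabla P_t\circ F_t=\Phi_t\circ\nabla P_0$. By \eqref{hor}, for each $t$ and a.e.\ $x$, the set $J\partial P_t^*(Z_t(x))$ consists of the single vector $JF_t(x)$. Thus \eqref{incl} gives \eqref{ode}.

It remains to prove continuity in time. For $P$, this is (S). The functions $\partial_3P_t$ all have image measure $\mu$. By Lemma \ref{lusin}, the indicator functions of the sets $L_t^z$, and of their union, are continuous in time with values in $L^1$. Hence $q_t$ and $H_t$ are continuous in measure. So is $H_t\circ F_t=(Z_t,q_0)$. As $F_t$ preserves measure, it follows that
\[
H_{t_0}\circ F_t\to H_{t_0}\circ F_{t_0}\quad\text{in measure as }t\to t_0 .
\]
Lemma \ref{lusin} with $\gamma=H_{t_0}^{-1}$ gives $F_t\to F_{t_0}$ in measure, and so in $L^r$. The inverses are continuous in time by the same argument. Finally, continuous curves in $L^1$ have jointly Borel representatives.
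\end{proof}

\section{Nonexistence of Lagrangian solutions}

Throughout this section $\Omega$ is convex. The mechanism is as follows. Mass which lies in the plane $X_2=0$ comes from segments parallel to $e_2$ in physical space. If the mass is gathered into small, well separated clusters, then the fluid in each cluster must turn over along the whole length of these segments. The turnover time tends to zero with the size of the cluster, but the displacement does not, however small the mass of the cluster may be.

We begin with an inequality which says that a convex function cannot imitate a shear.

\begin{lema}\label{shear}
Let $\Gamma\subset\real^k$, $k=2$ or $3$, be a convex body of diameter at most $2S$ which contains a segment of length $h$ parallel to $e_2$. Let $w$ be the width of $\Gamma$ in the $y_1$ direction. Let $\pi$ be convex and Lipschitz in the interior of $\Gamma$. Assume that $\partial_2\pi$ takes values in an interval of length $w$, and that $\partial_3\pi=0$ if $k=3$. Then
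\[
\mathcal E:=\frac1{|\Gamma|}\int_\Gamma|\partial_1\pi-y_2|\,dy\ge c_1\frac{h^2}{S},
\]
where $c_1>0$ is an absolute constant.
\end{lema}

\begin{proof}
Let $[A,A+he_2]$ be the segment. Choose $v$ with $A+v\in\Gamma$ and $|v_1|\ge w/2$, and put $\kappa=h/(8S)\le1/4$. For $s,\tau\in[0,1]$, the point
\[
R(s,\tau)=A+s\kappa(v-v_2e_2)+\frac{1+\tau}4\,he_2
\]
lies in the triangle with vertices $A$, $A+he_2$ and $A+v$, because $\kappa|v_2|\le h/4$. We can thus define a convex function on the unit square by
\[
f(s,\tau)=\frac1{|\Gamma|}\int_\Gamma\pi\Big(\frac{y+R(s,\tau)}2\Big)\,dy .
\]
The set $\frac12(\Gamma+R(s,\tau))$ is contained in $\Gamma$ and has measure $2^{-k}|\Gamma|$. Hence, for some constant $c$,
\[
\partial_sf=\frac{\kappa v_1}2\Big(c+\frac{h\tau}8+\theta(s,\tau)\Big),\qquad|\theta|\le8\mathcal E,
\]
while $\partial_\tau f$ takes values in an interval of length $hw/8\le h|v_1|/4$.

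Fix a nonnegative test function $\zeta$ in the open square, with unit integral. Integration by parts gives
\[
\int\zeta\,\partial_s^2f\le C\kappa|v_1|\mathcal E,\quad
\int\zeta\,\partial_\tau^2f\le Ch|v_1|,\quad
\Big|\int\zeta\,\partial_s\partial_\tau f\Big|\ge\frac{\kappa|v_1|}2\Big(\frac h8-C\mathcal E\Big).
\]
The matrix $\int\zeta D^2f$ is positive semidefinite. Therefore $\kappa\,(h/8-C\mathcal E)_+^2\le C'h\,\mathcal E$, which implies $\mathcal E\ge c\kappa h$ for an absolute constant $c>0$.
\end{proof}

Given $m>0$, let $\mathcal N_m$ be the set of measures in $\mathcal M$ which give mass at least $m$ to some finite union of vertical lines contained in $\{X_2=0\}$. The essential point in the next result is that the lower bound does not depend on the number of lines.

\begin{prop}\label{obstr}
For each $m>0$ there is $\vare_0=\vare_0(m,S)>0$ with the following property. Let $\tau>0$, and let $(P^n,F^n)$ be Lagrangian solutions in $[0,\tau)$. Suppose that their initial potential vorticities have supports in a fixed ball and converge weakly to some $\beta\in\mathcal N_m$. Then
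\[
\liminf_{n\to\infty}\ \sup_{0\le t<\tau}\|F_t^n-\id\|_{L^1(\Omega)}\ge\vare_0 .
\]
\end{prop}

\begin{proof}
Denote the supremum by $\vare_n$, and pass to a subsequence along which $\vare_n$ converges to its lower limit. Let $P$ be the pressure of $\beta$. Let $E$ be the set of points which $\nabla P$ maps into the given lines, so that $|E|\ge m$.

\emph{Step 1: the time scale.} By (S), $\delta_n=\|\nabla P_0^n-\nabla P\|_{L^1}\to0$. Put $t_n=\sqrt{\delta_n}+1/n$. By \eqref{ode}, the functions $Z^n_s$ are uniformly bounded and converge to $\nabla P$ in $L^1$, uniformly for $0\le s\le t_n$. Since $\delta_n/t_n\to0$,
\begin{equation}\label{incr}
\frac{Z^n_{t_n}-\nabla P}{t_n}=\frac1{t_n}\int_0^{t_n}J(\nabla P-F_s^n)\,ds+o(1)\quad\text{in }L^1(\Omega).
\end{equation}
The potential vorticity at time $s$ is $Z_s^n\sharp\chi_\Omega$. So (S) shows that
\[
\|Z^n_s-\nabla P\circ F^n_s\|_{L^1}=\|\nabla P^n_s-\nabla P\|_{L^1}\to0,
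\]
again uniformly for $s\le t_n$. Thus $\nabla P\circ F_s^n\to\nabla P$. By Lemma \ref{lusin}, for every bounded Borel function $\gamma$,
\begin{equation}\label{frozen}
\sup_{0\le s\le t_n}\|\gamma(\nabla P\circ F^n_s)-\gamma(\nabla P)\|_{L^1}\to0 .
\end{equation}

\emph{Step 2: the rescaled gradient.} Set $\xi^n=(\nabla P^n_{t_n}-\nabla P)/t_n$. For $X\in\real^d$, let
\[
\Gamma(X)=\{y\in\overline\Omega:P(y)+P^*(X)=X\cdot y\}=\partial P^*(X),
\]
and let $[a(X),b(X)]$ be the projection of this compact convex set on the first axis. The functions $a$ and $b$ are the one-sided derivatives of $P^*$ in $X_1$, so they are bounded and Borel.

Write $y=F^n_{t_n}(x)$, and apply \eqref{frozen} to the indicator function of each line. If we discard a set of $x$ whose measure tends to zero, then $y\in E$ implies that $\nabla P(x)$ and $\nabla P(y)$ lie on the same line. For these $x$, \eqref{incr} gives
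\begin{align*}
\xi_1^n(y)&=\frac1{t_n}\int_0^{t_n}(F^n_s)_2(x)\,ds+o(1),\\
\xi_2^n(y)&=\partial_1P(y)-\frac1{t_n}\int_0^{t_n}(F^n_s)_1(x)\,ds+o(1).
\end{align*}
Now $F_s^n(x)\in\Gamma(\nabla P(F^n_s(x)))$, and \eqref{frozen} applies to $\gamma=a$ and $\gamma=b$. As $F^n_{t_n}$ preserves measure, we deduce that
\begin{equation}\label{bounds}
(|\xi_1^n|-S)_+\to0,\qquad
\operatorname{dist}\big(\partial_1P-\xi_2^n,\,[a(\nabla P),b(\nabla P)]\big)\to0
\end{equation}
in measure in $E$. Since $\|F^n_s-F^n_{t_n}\|_{L^1}\le2\vare_n$, we also have
\begin{equation}\label{small}
\int_E\min\{|\xi_1^n-y_2|,2S\}\,dy\le2\vare_n+o(1).
\end{equation}
If $d=3$ and $X$ is an atom of $\beta$, we apply \eqref{frozen} to the indicator function of $\{X\}$. The third component of \eqref{incr} then shows that
\begin{equation}\label{vert}
\xi^n_3\to0\quad\text{in measure in }\Gamma(X).
\end{equation}
Passing to a subsequence, we may assume that \eqref{bounds} and \eqref{vert} hold almost everywhere.

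\emph{Step 3: the cells.} We decompose $E$ into sets of the form $\Gamma(X)$, which we call cells. Each atom $X$ of $\beta$ on one of the lines contributes the $d$-dimensional convex body $\Gamma(X)$. If $d=2$, these bodies exhaust $E$ up to a null set.

Let $d=3$, and consider one of the lines, $X_h=(c,0)$. For a.e.\ height $y_3$, the horizontal section of its preimage agrees, up to a null set, with the convex set $D$ where $P-cy_1$ is least on that section of $\Omega$. Suppose $D$ has positive area. As in the proof of Proposition \ref{exist}, $\nabla P$ takes a single value $X$ at all points of differentiability in $D$, and $D\subset\Gamma(X)$. If $X$ is not an atom, then $\Gamma(X)$ has empty interior, and so $\Gamma(X)=\overline D$. Thus, up to a null set, $E$ is the union of countably many three dimensional cells and of a family of horizontal two dimensional cells. Integrals over the latter are computed by Fubini's theorem in $y_3$.

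Let $h=m/(2(2S)^{d-1})$. Call a cell \emph{long} if it contains a segment of length $h$ parallel to $e_2$. We have $\partial_2P=0$ in $E$. So the points of $E$ on any line parallel to $e_2$ minimize $P$ on that line, and they lie in a single cell. The cells which are not long therefore meet each such line in a set of length less than $h$. They occupy measure at most $m/2$, and the long cells occupy measure at least $m/2$.

\emph{Step 4: conclusion.} Let $\Gamma=\Gamma(X)$ be a long cell in which the convergences of Step 2 hold almost everywhere. The functions
\[
\pi^n(y)=\frac{P^n_{t_n}(y)-X\cdot y}{t_n}
\]
are convex in $\Gamma$, and their gradients along $\Gamma$ are given by $\xi^n$. These gradients are bounded in $n$ at almost every point, by \eqref{bounds} and \eqref{vert}. Hence, after constants are subtracted, the $\pi^n$ are locally bounded in the interior of $\Gamma$. Every subsequence thus has a further subsequence which converges to a convex function $\pi$, with a.e.\ convergence of the gradients. The limit satisfies $|\partial_1\pi|\le S$ and the hypotheses of Lemma \ref{shear}, with $w=b(X)-a(X)$. Consequently,
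\[
\liminf_n\frac1{|\Gamma|}\int_\Gamma\min\{|\xi_1^n-y_2|,2S\}\ge c_1\frac{h^2}S .
\]
We integrate over the long cells and use Fatou's lemma and \eqref{small}. This gives $\lim\vare_n\ge c_1mh^2/(4S)=:\vare_0$.
\end{proof}

\begin{coro}\label{baire}
Let $\mathcal X$ be a complete metric space. Let $\theta\mapsto\alpha^\theta$ be a weakly continuous map from $\mathcal X$ to $\mathcal M$, with all supports in a fixed ball. Suppose that, for some $m>0$, every nonempty open subset of $\mathcal X$ contains a sequence $\theta_j$ such that $\alpha^{\theta_j}$ converges weakly to an element of $\mathcal N_m$. Then the set of $\theta$ for which $\alpha^\theta$ admits a Lagrangian solution in some time interval is meager.
\end{coro}

\begin{proof}
Let $\mathcal X_k$ be the set of $\theta$ for which there is a Lagrangian solution in $[0,1/k)$ with $\sup_t\|F_t-\id\|_{L^1}\le\vare_0/2$. Since Lagrangian flows are continuous at $t=0$, the set in question is contained in $\bigcup_k\mathcal X_k$. If $\mathcal X_k$ were dense in an open set, we could perturb the sequence $\theta_j$ into $\mathcal X_k$ without changing the weak limit. This contradicts Proposition \ref{obstr}.
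\end{proof}

Our first application shows that neither smoothness of the pressure nor absence of atoms is enough for existence.

\begin{teo}\label{smooth}
There is a convex function $P_0\in C^\infty(\overline\Omega)$, whose potential vorticity has no atoms, such that there is no Lagrangian solution with initial pressure $P_0$ in any interval $[0,T)$.
\end{teo}

\begin{proof}
Choose a compact, nowhere dense set $C\subset(-S,S)$ such that $m=|\{x\in\Omega:x_1\in C\}|>0$. Let $\mathcal X_0$ consist of the convex functions $p\in C^\infty([-S,S])$ with $|p'|<1$ and with $p''=0$ in a neighborhood of $C$. Let $\mathcal X$ be the closure of $\mathcal X_0$ in $C^\infty([-S,S])$, and let $\alpha^p$ be the potential vorticity of $P_0(x)=p(x_1)$.

For $p\in\mathcal X_0$, the derivative $p'$ takes finitely many values in $C$, so $\alpha^p\in\mathcal N_m$. Corollary \ref{baire} applies, with constant sequences. For each interval with rational endpoints, the set of $p$ such that $p'$ is not constant in that interval is open and dense in $\mathcal X$: one adds to $p''$ a small bump supported away from $C$. Therefore, for generic $p\in\mathcal X$, there is no Lagrangian solution and $p'$ is strictly increasing. The latter means that $\alpha^p$ has no atoms.
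\end{proof}

To complete the proof of Theorem \ref{main} we must move part of a singular measure into the plane $X_2=0$. The construction is an area preserving version of the classical one which places a totally disconnected compact set on an arc.

\begin{lema}\label{flat}
Suppose that $\alpha\in\mathcal M$ is not horizontally absolutely continuous. Then there are a compact set $K$ with $\alpha(K)>0$ and a rearrangement $\Psi$, equal to the identity outside a compact set, such that $\Psi(K)\subset\{X_2=0\}$.
\end{lema}

\begin{proof}
We take $d=3$; for $d=2$, omit the vertical intervals. By inner regularity there is a compact set $K$, with $\alpha(K)>0$, whose horizontal sections have zero area. Choose, in each coordinate direction, a countable dense family of $\alpha$-null planes. Removing thin open slabs around them, we may assume that $K$ misses all these planes.

For each $\delta>0$, these planes contain a grid of mesh less than $\delta$. We shrink slightly the grid cells which meet $K$. The result is a finite family of disjoint closed boxes $Q\times I$, whose interiors cover $K$, and in which any two of the vertical intervals $I$ are equal or disjoint. By compactness of $K$, the total area of the boxes at a given height tends to zero with $\delta$, uniformly in the height.

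We construct nested families $\mathcal B_k$ of this kind and smooth rearrangements $\Psi_k$ with the following property. On each $Q\times I\in\mathcal B_k$ we have $\Psi_k(X)=(\Lambda X_h,X_3)$, where $\Lambda$ is affine and maps $Q$ onto a rectangle $Q'$, with sides parallel to the axes and symmetric about $X_2=0$. For $k\ge1$, both $Q$ and $Q'$ have diameter at most $2^{-k}$. We start with one large symmetric box and $\Psi_0=\id$.

Given $\mathcal B_k$ and $\Psi_k$, take $\delta$ so small that each new box lies in the interior of an old one. Fix an old box $Q\times I$ and a new interval $I'\subset I$, and let $Q_i\times I'$ be the new boxes inside $Q\times I'$. If $\delta$ is small, then $\sum|Q_i|$ is so small that the interior of $Q'$ contains disjoint symmetric rectangles $Q'_i$, placed side by side, with $|Q_i'|=|Q_i|$ and diameters at most $2^{-k-1}$.

By isotopy extension and Moser's lemma, there is an area preserving isotopy $\theta_s$, $0\le s\le1$, compactly supported in the interior of $Q'$, such that $\theta_0=\id$ and $\theta_1$ maps each $\Lambda Q_i$ affinely onto $Q_i'$. Choose cutoff functions $\zeta_{I'}$, equal to $1$ in $I'$, with disjoint supports in the interior of $I$. Compose $\Psi_k$ with the maps $(\theta_{\zeta_{I'}(X_3)}(X_h),X_3)$, for all old boxes and new intervals. This defines $\Psi_{k+1}$.

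The maps $\Psi_k$ and $\Psi_{k+1}$ agree outside the boxes of $\mathcal B_k$, and they send each of these boxes onto the same set. So, for $k\ge1$, they differ by at most $2^{-k}$, and so do their inverses. The limit $\Psi$ is a rearrangement, and $\Psi(K)\subset\{|X_2|\le2^{-k}\}$ for every $k\ge1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that (a) fails, and take $K$ from Lemma \ref{flat}. Let $\mathcal Z=\{|X_h|\le R,\ |X_3|\le R\}$, with $R$ large. Let $\mathcal X$ be the set of rearrangements of $\mathcal Z$ which fix its lateral boundary pointwise and map $K$ into $\{X_2=0\}$. Each of them extends to a rearrangement of $\real^d$. With the distance
\[
\|\Psi-\Psi'\|_\infty+\|\Psi^{-1}-\Psi'^{-1}\|_\infty,
\]
the space $\mathcal X$ is complete, and it is nonempty by Lemma \ref{flat}. We verify the hypothesis of Corollary \ref{baire} for $\alpha^\Psi=\Psi\sharp\alpha$ and $m=\alpha(K)$.

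Let $\Psi\in\mathcal X$ and $\delta>0$. Divide $[-R,R]$ into intervals of length at most $\delta$, whose endpoints carry no mass for the $X_1$-marginal of $\Psi\sharp\alpha$. Let $D_i$ be the open discs, centered at points $(c_i,0)$, which have these intervals as diameters. Let $\zeta_i$ be smooth, positive in $D_i$ and zero elsewhere. Denote by $\Theta_j$ the time $j$ flow, in every horizontal plane, of the field $J\nabla\sum_i(X_1-c_i)X_2\zeta_i$.

This flow preserves the axis $X_2=0$, where it is given by $\dot X_1=-(X_1-c_i)\zeta_i$. Both $\Theta_j$ and its inverse move points by at most $\delta$. Therefore the whole sequence $\Theta_j\circ\Psi$ lies in any prescribed neighborhood of $\Psi$ in $\mathcal X$, provided $\delta$ is small. As $j\to\infty$, the mass of $\Psi(K)$ converges to the vertical lines through the points $(c_i,0)$. Hence any weak limit point of $(\Theta_j\circ\Psi)\sharp\alpha$ belongs to $\mathcal N_m$.

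By Corollary \ref{baire}, there is $\Psi\in\mathcal X$ such that $\Psi\sharp\alpha$ admits no Lagrangian solution in any time interval. Thus (c) fails.
\end{proof}

\begin{obs}
The proofs in this section do not use the invertibility of the flow. What fails is the strong continuity of $F$ at $t=0$. Also, Theorem \ref{main} concerns rearrangement classes, and individual singular measures may well admit flows. For example, let $\Omega$ be a disc centered at the origin and $P=R|x|$. Then $\alpha$ is uniform on a circle, and rotating each circle $|x|=r$ with angular velocity $1-r/R$ gives a Lagrangian solution.
\end{obs}

\section{Potential vortex sheets}

We now consider sheets in the plane. To avoid endpoints we work in the channel $\mathcal C=\real\times(-1,1)$, with period $L$ in $x_1$. A pressure is a convex function $P$ in $\overline{\mathcal C}$ such that $P-x_1^2/2$ is Lipschitz and $L$-periodic in $x_1$.

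A weak solution in a time interval $I$ is a family of pressures, continuous in $t$ for the uniform norm and with locally bounded Lipschitz constants for $P_t-x_1^2/2$, which satisfies \eqref{weak} with $\Omega=\mathcal C$. Lagrangian solutions are defined as before, with flows which commute with translation by the period. Corollary \ref{flow}(ii) holds with the same proof, the superposition principle being applied in the cylinder $(\real/L\mathbb Z)\times\real$.

A front is a discontinuity of $\nabla P$. Accordingly, we say that a solution has \emph{no fronts} if $P_t\in C^1(\mathcal C)$ for all $t\in I$. Below, subscripts $1$ and $t$ on functions of $(X_1,t)$ denote derivatives.

\begin{teo}\label{analytic}
Consider a weak solution with no fronts in an interval $I\ni0$, and suppose that $\supp\alpha_0$ has zero area. Then there are functions $f,g$ of $(X_1,t)$ such that, for each $t\in I$, $\supp\alpha_t$ is the graph of $g(\cdot,t)$ and
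\begin{equation}\label{ruled}
P_t(x)=\sup_{X_1}\{x_1X_1-f(X_1,t)+x_2\,g(X_1,t)\}.
\end{equation}
The periodic functions $g$ and $v=f_1-X_1$ satisfy, for some constant $c$,
\begin{equation}\label{system}
g_t-gg_1=-v,\qquad v_t-gv_1=\tfrac13g_{11}+g-c,
\end{equation}
and they are real analytic in $\real\times\operatorname{int}I$. If $I=[0,T)$ and $g(\cdot,0)$ is analytic, then they are analytic up to $t=0$.
\end{teo}

This is a counterpart of the theorems of Lebeau \cite{Leb} and Wu \cite{Wu} on vortex sheets for the Euler equations. Those results assume that the solution remains a sheet, with some control of its geometry and strength. Here that is part of the conclusion. The change of variables in the proof is the geostrophic coordinate of \cite{HB}.

\begin{proof}
\emph{Step 1: the structure at each time.} By Corollary \ref{flow}(ii), $\supp\alpha_t$ has zero area for all $t$. Fix $t$ and write $P=P_t$. Since $\nabla P$ is continuous, $\nabla P(\mathcal C)\subset\supp\alpha_t$. Thus the Monge--Amp\`ere measure of $P$ vanishes in $\mathcal C$.

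Let $x\in\mathcal C$, and let $\Gamma\subset\overline{\mathcal C}$ be the set where $P$ agrees with its tangent plane at $x$. This set is compact and convex, and it has no extreme point in $\mathcal C$. Otherwise it would have an exposed point there, and by tilting the plane we would cut off a nonempty section compactly contained in $\mathcal C$. Such a section has positive Monge--Amp\`ere measure, by Alexandrov's maximum principle; see \cite{Fig}. It follows that $\Gamma$ meets both walls, and hence every line $x_2=\text{const}$ in $\overline{\mathcal C}$.

Consider the partial Legendre transform
\[
\Pi(X_1,x_2)=\sup_{x_1}\{x_1X_1-P(x)\}.
\]
Every $X_1$ is the first component of some $X=\nabla P(x)$. For any such $X$, the preceding paragraph gives $\Pi(X_1,y_2)=P^*(X)-y_2X_2$ for all $y_2\in[-1,1]$. So $X_2=g(X_1)$ is determined by $X_1$, and
\[
\Pi=f(X_1)-x_2\,g(X_1),\qquad f(X_1)=P^*(X_1,g(X_1)).
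\]
This proves \eqref{ruled}. The functions $f\pm g$ are convex and differ from $X_1^2/2$ by periodic functions. Hence $g_1$ and $v$ are bounded by $L$ and have bounded variation in each period, and $v$ has zero mean. In particular the graph of $g$ is closed, and it equals $\supp\alpha_t$. Moreover, $f$ and $g$ are continuous in $(X_1,t)$.

\emph{Step 2: motion of the curve.} By Corollary \ref{flow}(ii), almost every flow line of $U=J\nabla H$, where $H=|X|^2/2-P^*_t$, never meets the moving graph. The indicator function of $\{X_2>g(X_1,t)\}$ is therefore constant along these flow lines. As the flow preserves area, this function solves the continuity equation with velocity $U$.

Test that equation with $\varphi(X_1)$ times a cutoff in $X_2$ which equals one near the range of $g$. Since $H$ and $g$ are locally Lipschitz in space, Stokes' theorem gives
\[
-\frac d{dt}\int g\,\varphi\,dX_1=\int H(X_1,g)\,\varphi'\,dX_1 .
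\]
We have $H(X_1,g)=\frac12(X_1^2+g^2)-f$, and this yields the first equation in \eqref{system}. In particular, $g$ is locally Lipschitz in $(X_1,t)$.

\emph{Step 3: conservation of mass.} For each $x_2$, the map $\partial_1P_t(\cdot,x_2)$ pushes Lebesgue measure forward to the measure $f_{11}-x_2g_{11}$. We use \eqref{weak} with $\varphi=\varphi(X_1)$, which is allowed because $X_2$ is bounded on the supports:
\[
\frac d{dt}\int2\varphi\,f_{11}=\int_{-1}^1\!\int\varphi'\,(x_2-g)(f_{11}-x_2g_{11})\,dx_2=-2\int\varphi'\big(\tfrac13g_{11}+gf_{11}\big).
\]
Integrating once in $X_1$, and recalling that $v$ has zero mean, we find
\[
v_t=\tfrac13g_{11}+g(1+v_1)-c(t),
\]
where $c(t)$ is the mean of $g(1+v_1)$. This is also the mean of $\partial_2P_t$ over a period of the channel. By \eqref{weak} with $\varphi=X_2$, taken over one period, $c'(t)$ is the mean of $\partial_1P_t-x_1$, which is zero. This proves the second equation in \eqref{system}.

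\emph{Step 4: regularity.} As $g$ is Lipschitz, $gv_1=(gv)_1-g_1v$. Eliminating $v$ from \eqref{system}, we obtain
\begin{equation}\label{elliptic}
(g_t-gg_1)_t+\big((g^2+\tfrac13)g_1-gg_t\big)_1=g_1(gg_1-g_t)-g+c .
\end{equation}
The coefficient matrix on the left is Lipschitz and positive definite, with determinant $1/3$. The right hand side is bounded. By the $W^{2,p}$ and Schauder estimates, $g$ is smooth in the interior, and it is smooth up to $t=0$ if $g(\cdot,0)$ is. Smooth solutions of analytic elliptic equations are analytic in the interior, and up to any analytic part of the boundary on which the Dirichlet data are analytic \cite{Mor}. This gives the assertions for $g$, and then for $v=gg_1-g_t$.
\end{proof}

We can now characterize the sheets which are carried by a continuous flow.

\begin{teo}\label{sheets}
Let $P_0\in C^{1,1}(\overline{\mathcal C})$ be a pressure with $\det D^2P_0=0$ almost everywhere. Then $\alpha_0$ is supported on the graph of a function $g_0$, and the following are equivalent.
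\begin{enumerate}
\item[(a)] $P_0$ is real analytic in $\overline{\mathcal C}$ and $\partial_1^2P_0>0$.
\item[(b)] In some open time interval containing $0$, there is a Lagrangian solution with initial pressure $P_0$ such that $F$ is continuous and each $F_t$ is a homeomorphism of $\mathcal C$.
\item[(c)] In some open time interval containing $0$, there is a weak solution with initial pressure $P_0$ and no fronts.
\end{enumerate}
If $g_0$ is analytic, the same is true with intervals of the form $[0,T)$.
\end{teo}

\begin{proof}
By the area formula, $\supp\alpha_0=\nabla P_0(\overline{\mathcal C})$ has zero area. So Step 1 of the previous proof applies to $P_0$, and it defines $g_0$ and $v_0$.

Assume (b). By \eqref{ode}, $Z_t$ has a representative which is continuous in $x$. Then so does $\nabla P_t=Z_t\circ F_t^{-1}$, and (c) holds.

Assume (c). By Theorem \ref{analytic}, the function $\Pi=f-x_2g$ is analytic at $t=0$; this includes the one-sided case when $g_0$ is analytic. Since $\nabla P_0$ is Lipschitz, $\Pi_{11}$ is bounded below by a positive constant for $|x_2|\le1$. The relation $x_1=\Pi_1(X_1,x_2)$ can therefore be inverted analytically. Thus $P_0$ is analytic, with $\partial_1^2P_0=1/\Pi_{11}>0$, and (a) holds.

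Assume (a). By the implicit function theorem, $g_0$ and $v_0$ are analytic. Denote by $\langle\cdot\rangle$ the mean over a period, and let $c=\langle g_0(1+v_0')\rangle$. The Cauchy--Kovalevskaya theorem, applied to \eqref{elliptic}, gives a periodic analytic solution $(g,v)$ of \eqref{system} for small $|t|$, with data $(g_0,v_0)$. With $A=1+v_1$, the system implies
\[
\frac d{dt}\langle v\rangle=\langle gA\rangle-c,\qquad\frac d{dt}\langle gA\rangle=-\langle v\rangle .
\]
Hence $\langle v\rangle=0$ for all $t$, and we can choose $f$ with $f_1=X_1+v$ and $f-X_1^2/2$ periodic.

For small $|t|$, the function $\sigma=\Pi_{11}=A-x_2g_{11}$ is positive for $|x_2|\le1$. So \eqref{ruled} defines a convex, analytic pressure, with $\nabla P_t(x)=(X_1,g(X_1,t))$ at the point where $x_1=f_1-x_2g_1$. Define $w$ by
\[
\sigma w=(1-x_2^2)\Big[\big(A-\tfrac12g_1^2\big)_1-\tfrac13x_2\,g_{111}\Big].
\]
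From \eqref{system} we compute
\[
\sigma_t+\big((x_2-g)\sigma\big)_1=\big(\tfrac13-x_2^2\big)g_{111}+x_2\big(2A-g_1^2\big)_1=-\partial_{x_2}(\sigma w).
\]
In the coordinates $(X_1,x_2)$, the field $(x_2-g,w)$ is thus tangent to the walls, and its flow transports the measure $\sigma\,dX_1dx_2=dx$. In the coordinates $x$, this flow is a family of area preserving analytic diffeomorphisms $F_t$ of $\overline{\mathcal C}$. Along it, with $X_2=g(X_1,t)$,
\[
\dot X_1=x_2-X_2,\qquad\dot X_2=g_t+g_1(x_2-g)=-v+x_2g_1=X_1-x_1 .
\]
This is \eqref{ode}, and (b) holds.
\end{proof}

For example, take $P_0=p(x_1)$, with $p$ smooth and $p''>0$. The potential vorticity is a smooth positive density on the line $X_2=0$. If $p$ is analytic, the sheet is carried for a short time by an analytic flow. If $p$ is not analytic, then every weak solution has fronts at arbitrarily small positive times, and no Lagrangian flow of homeomorphisms exists.

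The linearization of \eqref{elliptic} at the flat sheet is $g_{tt}+\frac13g_{11}+g=0$. Its growth rate at high wave number $k$ is asymptotic to $|k|/\sqrt3$. This is the rate which Eady \cite{Ead} found for long waves in a stratified shear flow. On a sheet, no cutoff protects the short waves.

We close with a question which our results leave open. Theorem \ref{sheets} excludes continuous flows for smooth sheets which are not analytic, and Theorem \ref{smooth} excludes all Lagrangian flows for certain continuous measures on a line. We do not know whether a smooth, nonanalytic sheet can admit a discontinuous Lagrangian flow. By Theorem \ref{analytic}, such a flow would have to generate fronts immediately, while leaving most particles near their initial positions.

\begin{thebibliography}{99}

\bibitem{Alb} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 239--274.

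\bibitem{Amb} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{ACDF1} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, \emph{Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case}, Comm. Partial Differential Equations \textbf{37} (2012), 2209--2227.

\bibitem{ACDF2} L. Ambrosio, M. Colombo, G. De Philippis and A. Figalli, \emph{A global existence result for the semigeostrophic equations in three dimensional convex domains}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1251--1268.

\bibitem{AC} L. Ambrosio and G. Crippa, \emph{Continuity equations and ODE flows with non-smooth velocity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 1191--1244.

\bibitem{AG} L. Ambrosio and W. Gangbo, \emph{Hamiltonian ODEs in the Wasserstein space of probability measures}, Comm. Pure Appl. Math. \textbf{61} (2008), 18--53.

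\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BB} J.-D. Benamou and Y. Brenier, \emph{Weak existence for the semigeostrophic equations formulated as a coupled Monge--Amp\`ere/transport problem}, SIAM J. Appl. Math. \textbf{58} (1998), 1450--1461.

\bibitem{Bou} F. Bouchut, \emph{Renormalized solutions to the Vlasov equation with coefficients of bounded variation}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 75--90.

\bibitem{Bre} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{BCD} E. Bru\`e, M. Colombo and C. De Lellis, \emph{Positive solutions of transport equations and classical nonuniqueness of characteristic curves}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 1055--1090.

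\bibitem{CC} L. Caravenna and G. Crippa, \emph{A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation}, Comm. Partial Differential Equations \textbf{46} (2021), 1488--1520.

\bibitem{Che} J. Cheng, \emph{Semigeostrophic equations in physical space with free upper boundary}, arXiv:1501.06949.

\bibitem{CF} M. Cullen and M. Feldman, \emph{Lagrangian solutions of semigeostrophic equations in physical space}, SIAM J. Math. Anal. \textbf{37} (2006), 1371--1395.

\bibitem{CP} M. J. P. Cullen and R. J. Purser, \emph{An extended Lagrangian theory of semi-geostrophic frontogenesis}, J. Atmos. Sci. \textbf{41} (1984), 1477--1497.

\bibitem{Ead} E. T. Eady, \emph{Long waves and cyclone waves}, Tellus \textbf{1} (1949), 33--52.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

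\bibitem{FLN} J. C. O. Faria, M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Weak stability of Lagrangian solutions to the semigeostrophic equations}, arXiv:0901.3890.

\bibitem{FT1} M. Feldman and A. Tudorascu, \emph{On Lagrangian solutions for the semi-geostrophic system with singular initial data}, SIAM J. Math. Anal. \textbf{45} (2013), 1616--1640.

\bibitem{FT2} M. Feldman and A. Tudorascu, \emph{On the semi-geostrophic system in physical space with general initial data}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 527--551.

\bibitem{Fig} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem{Hos} B. J. Hoskins, \emph{The geostrophic momentum approximation and the semi-geostrophic equations}, J. Atmos. Sci. \textbf{32} (1975), 233--242.

\bibitem{HB} B. J. Hoskins and F. P. Bretherton, \emph{Atmospheric frontogenesis models: mathematical formulation and solution}, J. Atmos. Sci. \textbf{29} (1972), 11--37.

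\bibitem{Leb} G. Lebeau, \emph{R\'egularit\'e du probl\`eme de Kelvin--Helmholtz pour l'\'equation d'Euler 2d}, ESAIM Control Optim. Calc. Var. \textbf{8} (2002), 801--825.

\bibitem{Loe} G. Loeper, \emph{A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system}, SIAM J. Math. Anal. \textbf{38} (2006), 795--823.

\bibitem{LN} M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Existence of a weak solution for the semigeostrophic equation with integrable initial data}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{132} (2002), 329--339.

\bibitem{Mor} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I and II}, Amer. J. Math. \textbf{80} (1958), 198--237.

\bibitem{Wu} S. Wu, \emph{Mathematical analysis of vortex sheets}, Comm. Pure Appl. Math. \textbf{59} (2006), 1065--1206.

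\end{thebibliography}

\end{document}
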